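\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Spectral Gap and Logarithmic Sobolev Inequality\\
for Multi-Species Zero-Range Dynamics:\\
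a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For zero-range processes with several species, product invariant measures and Lipschitz rates of linear growth, we give an explicit condition on the rates that is necessary and sufficient for a spectral gap uniform in the numbers of particles. Under this condition the Poincar\'e, modified logarithmic Sobolev and logarithmic Sobolev constants on every finite graph are at most a fixed multiple of those of one random walk. In a box of side $L$ they are therefore $O(L^2)$. In contrast with the case of one species, increasing rates need not satisfy the condition.
\end{abstract}

\section{Introduction}

In a zero-range process with $m$ species, each site $x$ of a finite set $\La$ carries a vector $\eta_x\in\N^m$, which counts the particles of each type at $x$. A particle of type $i$ moves from $x$ to $y$ at rate $q(x,y)g_i(\eta_x)$. The symmetric kernel $q$ describes the geometry, and the functions $g_1,\dots,g_m$ describe the interaction. The vector $N=\sum_x\eta_x$ is conserved. If $g_i(k)=w(k-e_i)/w(k)$ for a positive weight $w$, the process is reversible for the probability $\nu_\La^N$ proportional to
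\[
\prod_{x\in\La}w(\eta_x),
\]
see \cite{GS}. These processes are basic microscopic models for cross-diffusion equations, systems of conservation laws and coupled KPZ equations \cite{GS,BFS}.

We ask for which rates the speed of relaxation to $\nu_\La^N$ can be bounded independently of $N$. For one species there is a well developed theory, based on the assumptions that $g$ is Lipschitz and that $\inf_k[g(k+k_0)-g(k)]>0$ for some $k_0$. In a box of side $L$, Landim, Sethuraman and Varadhan \cite{LSV} proved the Poincar\'e inequality
\begin{equation}\label{i1}
\nu_\La^N[f,f]\le CL^2\,\EE(f,f),
\end{equation}
where $\EE$ is the Dirichlet form. Dai Pra and Posta \cite{DP1,DP2} proved the logarithmic Sobolev inequality
\begin{equation}\label{i2}
\ent_{\nu_\La^N}(f)\le CL^2\,\EE(\sqrt f,\sqrt f).
\end{equation}
Caputo and Posta \cite{CP} obtained the modified logarithmic Sobolev inequality on the complete graph, and Hermon and Salez \cite{HS} showed how to transfer Dirichlet form estimates from the complete graph to other graphs. For rates with increments between two positive constants, Salez, Tikhomirov and Youssef \cite{STY} bounded the logarithmic Sobolev constant on any graph by the relaxation time of one particle times $O(\log(N|\La|))$.

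Much less is known for $m\ge2$. Jankowski \cite{J} proved \eqref{i1} and, under a further assumption, \eqref{i2} for one species with site-dependent rates. This covers the motion of one colour of a coloured process while the other colours are frozen. For the joint motion, a spectral gap bound is a hypothesis of the fluctuation theorems of Bernardin, Funaki and Sethuraman \cite{BFS} and of Zhao \cite{Z}. A lemma in Section~2.3 of the arXiv version of \cite{BFS} asserts that \eqref{i1} holds when the rates are Lipschitz and increasing. Example~\ref{ex2} below shows that these two properties do not suffice. There are three new difficulties:
\begin{itemize}
\item the species may segregate, even if each one relaxes quickly when the others are frozen;
\item the stochastic ordering of canonical measures and the Hardy inequalities for birth and death chains, on which the proof of \eqref{i2} relies, are not available;
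\item uniformity in $N$ forces one to treat very dense and very dilute species simultaneously.
\end{itemize}

We solve the problem for Lipschitz rates of linear growth. The criterion is
\begin{equation}\label{i3}
|\sqrt k-\sqrt{k'}|\le A\big(1+|\sqrt{g(k)}-\sqrt{g(k')}|\big),\qquad k,k'\in\N^m,
\end{equation}
where square roots are taken componentwise. If \eqref{i3} fails for every $A$, then the spectral gap is not uniform in $N$ on any graph. If it holds, then \eqref{i1} and \eqref{i2} hold, and on every graph the relevant constants are bounded by a multiple of those of one particle. In particular the spectral gap hypothesis of \cite{BFS} is then satisfied at all densities.

Section 2 contains the precise statements and two examples. In Section 3 we reduce the main implication to four propositions, which are proved in Sections 4--7. The other implications and the examples are treated in Section 8.

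\section{Notations and main result}

For a probability $\mu$ we write $\mu[f]$ for the mean, $\mu[f,h]$ for the covariance, and $\ent_\mu(f):=\mu[f\log f]-\mu[f]\log\mu[f]$. We let $\N=\{0,1,\dots\}$, and $e_1,\dots,e_m$ is the standard basis of $\R^m$. For $v\in[0,\infty)^m$ we put $\sqrt v:=(\sqrt{v_1},\dots,\sqrt{v_m})$, and $|\cdot|$ is the Euclidean norm. The rates $g=(g_1,\dots,g_m)$ always satisfy the next two conditions.

\begin{condition}[R]
There is $w:\N^m\to(0,\infty)$ such that $g_i(k)=w(k-e_i)/w(k)$ if $k_i\ge1$, while $g_i(k)=0$ if $k_i=0$.
\end{condition}

\begin{condition}[LG]
There is $a\ge1$ such that $|g_i(k+e_j)-g_i(k)|\le a$ and $g_i(k)\ge k_i/a$ for all $i,j,k$.
\end{condition}
It follows that
\begin{equation}\label{lin}
k_i/a\le g_i(k)\le ak_i .
\end{equation}
The third condition says that distant occupation vectors have distant rates.

\begin{condition}[S]
Inequality \eqref{i3} holds for some $A<\infty$.
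\end{condition}

Let $\La$ have $n$ sites. For $\eta\in(\N^m)^\La$ and $B\subset\La$, let $\eta_B$ be the restriction of $\eta$ to $B$, and put
\[
S_B:=\sum_{x\in B}\eta_x,\qquad X_B:=\sum_{x\in B}g(\eta_x).
\]
The components of these random vectors are denoted by $\eta_x^i$, $S_B^i$ and $X_B^i$. The configuration made of one particle of type $i$ at $x$ is $\delta_x^i$. For $N\in\N^m$ the \emph{canonical measure} is
\[
\nu_\La^N(\eta):=\frac{\ind(S_\La=N)}{Z_\La^N}\prod_{x\in\La}w(\eta_x).
\]
For $\vp\in[0,\infty)^m$ the \emph{grand canonical measure} $\bar\mu_\vp$ is the probability on $\N^m$ proportional to $w(k)\prod_i\vp_i^{k_i}$, which exists by \eqref{lin}. We use the same symbol for its products, and we let $\Gamma(\vp)$ be its covariance matrix.

Let $q:\La\times\La\to[0,\infty)$ be symmetric and irreducible. The generator is
\[
\mathcal Lf(\eta):=\sum_i\sum_{x,y\in\La}q(x,y)g_i(\eta_x)\big[f(\eta-\delta_x^i+\delta_y^i)-f(\eta)\big].
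\]
With $\nu=\nu_\La^N$, the Dirichlet form is $\EE(f,h):=-\nu[f\mathcal Lh]$. We denote by $t_{\rm rel}(q,N)$, $t_{\rm mls}(q,N)$ and $t_{\rm ls}(q,N)$ the smallest constants such that, for all $f>0$,
\[
\nu[f,f]\le t_{\rm rel}\,\EE(f,f),\qquad
\ent_\nu(f)\le t_{\rm mls}\,\EE(f,\log f),\qquad
\ent_\nu(f)\le t_{\rm ls}\,\EE(\sqrt f,\sqrt f).
\]
The random walk with rates $q$ is reversible for the uniform probability $\pi$ on $\La$. Its Dirichlet form is $\EE_q$, and its three constants are $t_{\rm rel}(q)$, $t_{\rm mls}(q)$ and $t_{\rm ls}(q)$.

Set $G_n(N):=\nu_\La^N[X_\La]$, so that $N_i/a\le G_n^i(N)\le aN_i$. If $N_i\ge1$, Condition (R) gives
\begin{equation}\label{shift}
\nu_\La^N[g_i(\eta_x)h]=r_i\,\nu_\La^{N-e_i}[h(\cdot+\delta_x^i)],\qquad
r_i:=\frac{Z_\La^{N-e_i}}{Z_\La^N}=\frac{G_n^i(N)}n .
\end{equation}
Write $f_x^i(\eta):=f(\eta+\delta_x^i)$, and let $f^i_\bullet$ be the function $x\mapsto f_x^i$. We define
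\[
\TT(f)=\TT_\La^N(f):=\sum_{i:N_i\ge1}G_n^i(N)\,\nu_\La^{N-e_i}\big[\ent_\pi(f^i_\bullet)\big].
\]
This is the entropy with respect to the position of one particle, summed over the particles with bounded weights.

\begin{theorem}\label{main}
Assume (R) and (LG). The following statements are equivalent.
\begin{enumerate}
\item[(a)] Condition (S) holds.
\item[(b)] There is $A'<\infty$ such that $\Gamma(\vp)\le A'\diag(\vp)$ for all $\vp\in(0,\infty)^m$.
\item[(c)] For some $\La$ with $|\La|\ge2$ and some $q$, one has $\sup_Nt_{\rm rel}(q,N)<\infty$.
\item[(d)] There is $\kappa<\infty$ such that, for all $\La$, all $N\in\N^m$ and all $f>0$,
\begin{equation}\label{fact}
\ent_{\nu_\La^N}(f)\le\kappa\,\TT_\La^N(f).
\end{equation}
\end{enumerate}
When they hold, $\kappa$ can be chosen depending only on $m$, $a$ and $A$.
\end{theorem}

The diffusion matrix of the hydrodynamic equation is $\diag(\vp)\Gamma(\vp)^{-1}$, see \cite{BFS}. Thus (b) says that its eigenvalues are bounded away from zero.

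\begin{corollary}\label{cor}
Assume (R), (LG) and (S). For every $\La$, every $q$ and $*\in\{{\rm rel},{\rm mls},{\rm ls}\}$,
\[
a^{-1}t_*(q)\le\sup_{N\in\N^m}t_*(q,N)\le\kappa\,t_*(q).
\]
In particular \eqref{i1} and \eqref{i2} hold for nearest-neighbour jumps in $\{1,\dots,L\}^d$, with $C$ independent of $L$ and $N$.
\end{corollary}

\begin{proof}
As in \cite{HS}, identity \eqref{shift} gives
\[
\EE(f,h)=\sum_{i:N_i\ge1}G_n^i(N)\,\nu_\La^{N-e_i}\big[\EE_q(f^i_\bullet,h^i_\bullet)\big].
\]
The upper bounds on $t_{\rm mls}$ and $t_{\rm ls}$ follow by applying the inequalities of the random walk inside \eqref{fact}. Taking $f=1+\eps h$ and $\eps\to0$ shows that \eqref{fact} also holds with variances in place of entropies, which gives the bound on $t_{\rm rel}$. For the lower bounds take $N=e_1$. In a box, the three constants of the walk are of order $L^2$ \cite{DS}.
\end{proof}

The claims in the following examples are verified in Section~\ref{s:rest}.

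\begin{example}[Colours]\label{ex1}
Let $c:\N\to[0,\infty)$ be Lipschitz, vanish exactly at $0$, and satisfy $\inf_l[c(l+l_0)-c(l)]>0$ for some $l_0$. Painting the particles of the corresponding process with $m$ colours gives the rates $g_i(k)=k_i\,c(l)/l$, where $l=k_1+\dots+k_m$. They satisfy (R), (LG) and (S).
\end{example}

\begin{example}[Repelling species]\label{ex2}
Let $m=2$, $\lambda\ge0$ and
\[
w(k)=\frac1{k_1!\,k_2!}\exp\Big(-\frac{\lambda k_1k_2}{1+k_1+k_2}\Big).
\]
Condition (LG) holds for every $\lambda$. For $\lambda<27/8$ the rates are nondecreasing in both variables, and $g_i(k+e_i)-g_i(k)\ge1-8\lambda/27>0$. However, (S) holds if and only if $\lambda<2$. So for $2\le\lambda<27/8$ the rates are Lipschitz and increasing, and yet $\sup_Nt_{\rm rel}(q,N)=\infty$ on every graph with at least two sites.
\end{example}

\section{Outline of the proof}\label{s:out}

The main implication is (b)$\Rightarrow$(d), and (b) is assumed in Sections 3--7. There $c,C$ are positive constants depending only on $m,a,A'$. We write $u\lesssim v$ for $u\le Cv$, and $u\asymp v$ for $u\lesssim v\lesssim u$. Conditions (R), (LG) and (b) pass to any subset of the species, the last one by letting the other $\vp_i$ tend to zero. Species with $N_i=0$ can therefore be discarded.

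We use the martingale method of Lu and Yau \cite{LY}, removing one site at a time as in \cite{LSV,CP}. Following \cite{DP1,DP2}, we split the gradient of a conditional expectation into a transport term and a covariance, bound the covariance by the entropy inequality, and run the induction twice. The first run gives independence of $N$, and the second gives the dependence on the volume.

\subsection{Step 1: conditioning on one site}

Let $\kappa_n\in[0,\infty]$ be the best constant in \eqref{fact} for $|\La|=n$ and all $N$. Clearly $\kappa_1=0$. The function
\[
\Psi(s,t):=s\log(s/t)-s+t
\]
is jointly convex, and
\begin{equation}\label{psi}
(\sqrt s-\sqrt t)^2\le\Psi(s,t)\le\frac{(s-t)^2}t,\qquad
\Psi(s,t)\asymp(\sqrt s-\sqrt t)^2\big(1+\log_+(s/t)\big).
\end{equation}
Write $\nu=\nu_\La^N$ and $\bar f_B^i:=|B|^{-1}\sum_{x\in B}f_x^i$. Then
\[
\TT(f)=\sum_{x\in\La}\tau_x,\qquad \tau_x:=\sum_ir_i\,\nu_\La^{N-e_i}\big[\Psi(f_x^i,\bar f_\La^i)\big].
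\]
Given $\eta_{\La\setminus B}$, the law of $\eta_B$ is $\nu_B^{S_B}$. Writing out the weights, one finds
\begin{equation}\label{loc}
\nu\big[\TT_B^{S_B}(f)\big]=\sum_ir_i\,\nu_\La^{N-e_i}\Big[\sum_{x\in B}\Psi(f_x^i,\bar f_B^i)\Big]\le\sum_{x\in B}\tau_x ,
\end{equation}
where the inequality holds because $t\mapsto\sum_{x\in B}\Psi(f_x^i,t)$ is minimal at $t=\bar f_B^i$. Put $H_B:=\nu[\ent_{\nu_B^{S_B}}(f)]$, and let $\Av$ denote a uniform average. By \eqref{loc},
\begin{equation}\label{avH}
\Av_{|B|=\ell}H_B\le\kappa_\ell\,\frac\ell n\,\TT(f).
\end{equation}

Now let $n\ge2$, $x\in\La$ and $B=\La\setminus\{x\}$. Let $\gamma$ be the law of $\eta_x$ and $F(k):=\nu[f|\eta_x=k]$. Then
\begin{equation}\label{dec}
\ent_\nu(f)=H_B+\ent_\gamma(F).
\end{equation}

\subsection{Step 2: an entropy inequality for the law of one site}

The measure $\gamma$ lives on $\Omega:=\prod_j\{0,\dots,N_j\}$. It is reversible for the $m$-dimensional birth and death chain with death rates $g_j(k)$ and birth rates $\beta_j(k):=G_{n-1}^j(N-k)/(n-1)$. Indeed, for $k,k+e_j\in\Omega$,
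\begin{equation}\label{om}
\omega_j(k):=\gamma(k)\beta_j(k)=\gamma(k+e_j)g_j(k+e_j)=r_j\,\nu_\La^{N-e_j}[\eta_x=k].
\end{equation}
Sums over $j,k$ run over such pairs. Define $\Psi_n(s,t):=\Psi\big(s,\frac sn+(1-\frac1n)t\big)$.

\begin{proposition}\label{p1}
For all $n\ge2$, all $N$ and all $F:\Omega\to(0,\infty)$,
\[
\ent_\gamma(F)\lesssim\RR(F):=\sum_{j,k}\omega_j(k)\,\Psi_n\big(F(k+e_j),F(k)\big).
\]
\end{proposition}

This is an analogue of Wu's inequality for the Poisson distribution \cite{W}.

\subsection{Step 3: the gradient of the conditional expectation}

\begin{proposition}\label{p2}
For $F(k)=\nu[f|\eta_x=k]$ and $B=\La\setminus\{x\}$,
\[
\RR(F)\lesssim\tau_x+\frac1n\sum_{j,k}\gamma(k)\,\frac{\nu_B^{N-k}[f,X_B^j]^2}{(N_j-k_j)\,\nu_B^{N-k}[f]},
\]
where on the right $f$ is evaluated at $\eta_x=k$.
\end{proposition}

For independent particles $X_B^j$ is constant under $\nu_B^{N-k}$, and the last sum vanishes.

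\subsection{Step 4: independence of the numbers of particles}

\begin{proposition}\label{p3}
For all $\La$, $N$, $i$ and $f>0$,
\[
\nu[f,X_\La^i]^2\lesssim N_i\,\nu[f]\ent_\nu(f).
\]
\end{proposition}

Apply this in the volume $B$. Together with \eqref{dec} and Propositions \ref{p1} and \ref{p2}, it gives $\ent_\nu(f)\lesssim H_B+\tau_x$. Averaging over $x$ and using \eqref{avH}, we get $\kappa_n\le C(\kappa_{n-1}+1)$. Hence
\begin{equation}\label{rough}
\kappa_n\le C^n<\infty\qquad\text{for every }n.
\end{equation}

\subsection{Step 5: independence of the volume}

With \eqref{rough} at hand, the covariance estimate can be improved.

\begin{proposition}\label{p4}
For every $\eps>0$ there are $n_\eps$ and $C_\eps$, depending only on $\eps,m,a,A'$, such that for $|\La|\ge n_\eps$ and all $N$, $i$ and $f>0$,
\[
\nu[f,X_\La^i]^2\le N_i\,\nu[f]\big(\eps\ent_\nu(f)+C_\eps\TT(f)\big).
\]
\end{proposition}

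Using this in place of Proposition \ref{p3}, and recalling \eqref{loc}, we obtain for $n>n_\eps$
\[
\ent_\nu(f)\le\Big(1+\frac{C\eps}n\Big)H_B+C\tau_x+\frac{CC_\eps}n\TT(f).
\]
Choose $\eps=1/(2C)$ and average over $x$. By \eqref{avH}, for a new constant $C'$,
\[
\kappa_n\le\Big(1+\frac1{2n}\Big)\Big(1-\frac1n\Big)\kappa_{n-1}+\frac{C'}n
\le\Big(1-\frac1{2n}\Big)\kappa_{n-1}+\frac{C'}n .
\]
Thus $\kappa_n\le\max(\kappa_{n-1},2C')$ for $n>n_\eps$. In view of \eqref{rough}, statement (d) follows.

\section{The gradient of the conditional expectation: proof of Proposition \ref{p2}}

We first show that, if $a^{-2}\le\tilde t/t\le a^2$, then
\begin{equation}\label{pert}
\Psi_n(s,t)\lesssim\Psi_n(s,\tilde t)+\frac{(t-\tilde t)^2}t .
\end{equation}
Let $u=s/n+(1-1/n)t$, and define $\tilde u$ likewise from $\tilde t$. Then $a^{-2}\le\tilde u/u\le a^2$ and $(\sqrt u-\sqrt{\tilde u})^2\le(t-\tilde t)^2/t$. If $s\ge4a^2u$, both $\Psi(s,u)$ and $\Psi(s,\tilde u)$ are of order $s\log(s/u)$. Otherwise \eqref{psi} gives
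\[
\Psi(s,u)\lesssim(\sqrt s-\sqrt u)^2\le2\Psi(s,\tilde u)+2(\sqrt u-\sqrt{\tilde u})^2 .
\]
This proves \eqref{pert}.

Fix $j$ and $k$ with $k_j<N_j$. Set $\eta_x=k$ and $\nu':=\nu_B^{N-k-e_j}$. Then $F(k+e_j)=\nu'[f_x^j]$. By \eqref{shift} in the volume $B$,
\[
\tilde F:=\nu'[\bar f_B^j]=\frac{\nu_B^{N-k}[fX_B^j]}{\nu_B^{N-k}[X_B^j]}
=F(k)+\frac{\nu_B^{N-k}[f,X_B^j]}{(n-1)\beta_j(k)} .
\]
By \eqref{lin} we have $a^{-2}\le\tilde F/F(k)\le a^2$. Since $\bar f_\La^j=f_x^j/n+(1-1/n)\bar f_B^j$, convexity of $\Psi$ gives $\Psi_n(F(k+e_j),\tilde F)\le\nu'[\Psi(f_x^j,\bar f_\La^j)]$. Therefore \eqref{pert} yields
\[
\Psi_n\big(F(k+e_j),F(k)\big)\lesssim\nu'\big[\Psi(f_x^j,\bar f_\La^j)\big]
+\frac{\nu_B^{N-k}[f,X_B^j]^2}{(n-1)^2\beta_j(k)^2F(k)} .
\]
Multiply by $\omega_j(k)$ and sum. By the last expression in \eqref{om}, the first terms add up to $\tau_x$. For the second terms use $\omega_j=\gamma\beta_j$ and $(n-1)\beta_j(k)\ge(N_j-k_j)/a$. \qed

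\section{Local limit estimates}

\subsection{The rates and the grand canonical measure}

Let $\mu=\bar\mu_\vp$ on one site, and let $\rho$ be its mean. Condition (R) gives
\begin{equation}\label{gc}
\mu[g_ih]=\vp_i\,\mu[h(\cdot+e_i)].
\end{equation}
Taking $h=1$, $h=\eta^j$ and $h=g_i$, we find
\begin{equation}\label{mom}
\mu[g_i]=\vp_i,\qquad \rho_i/a\le\vp_i\le a\rho_i,\qquad
\mu[g_i,\eta^j]=\vp_i\ind(i=j),\qquad \mu[g_i,g_i]\le a\vp_i .
\end{equation}
The next lemma does not use (b), and its constants depend only on $m$ and $a$.

\begin{lemma}\label{l:g}
\begin{enumerate}
\item $|\sqrt{g(k)}-\sqrt{g(k')}|\lesssim|\sqrt k-\sqrt{k'}|$ for all $k,k'\in\N^m$.
\item $\log\mu[e^{t(g_i-\vp_i)}]\lesssim\vp_it^2$ for $|t|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1 it suffices to prove $|\sqrt{g_i(k+e_j)}-\sqrt{g_i(k)}|\lesssim(1+k_j)^{-1/2}$ and sum along a shortest lattice path. For $j=i$ this is clear from (LG). For $j\ne i$ we may assume $k_i\ge1$. By (R),
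\[
\frac{g_i(k+e_j)}{g_i(k)}=\frac{g_j(k+e_j)}{g_j(k+e_j-e_i)}=1+O\Big(\frac1{1+k_j}\Big).
\]
Hence $|g_i(k+e_j)-g_i(k)|\lesssim\min\{1,k_i/(1+k_j)\}\le\sqrt{k_i/(1+k_j)}$, and we divide by $\sqrt{g_i(k)}\gtrsim\sqrt{k_i}$.

For part 2, \eqref{gc} shows that the derivative of $\log\mu[e^{tg_i}]$ is $\vp_i\,\mu[e^{tg_i(\cdot+e_i)}]/\mu[e^{tg_i}]$. This lies between $\vp_ie^{-a|t|}$ and $\vp_ie^{a|t|}$.
\end{proof}

The map $\log\vp\mapsto\rho$ is a gradient with positive definite Jacobian $\Gamma$, so it is an injective local diffeomorphism from $\R^m$ to $(0,\infty)^m$. It is proper because $\rho_i\asymp\vp_i$, and hence it is onto. We write $\vp=\Phi(\rho)$, $\mu_\rho:=\bar\mu_{\Phi(\rho)}$ and
\[
J(\rho'|\rho):=\sum_j\Psi(\rho'_j,\rho_j).
\]
By part 1 of the next lemma, $\Phi$ and $\mu_\rho$ extend continuously to $\rho\in[0,\infty)^m$.

\begin{lemma}\label{l:phi}
\begin{enumerate}
\item $|\sqrt{\Phi(\rho)}-\sqrt{\Phi(\rho')}|\asymp|\sqrt\rho-\sqrt{\rho'}|$.
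\item $\log\mu_\rho[e^{t(\eta^i-\rho_i)}]\lesssim\rho_it^2$ for $|t|\le1$.
\item For $\rho\in(0,\infty)^m$ and $\rho'\in[0,\infty)^m$, the relative entropy $I(\rho'|\rho)$ of $\mu_{\rho'}$ with respect to $\mu_\rho$ satisfies $I(\rho'|\rho)\lesssim J(\rho'|\rho)$.
\item $|\sqrt{g(k)}-\sqrt{\Phi(k)}|\lesssim1$ for $k\in\N^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in\R^m$, \eqref{mom} gives
\[
\sum_i\vp_iv_i^2=\mu[v\cdot g,v\cdot\eta]\le\Big(ma\sum_i\vp_iv_i^2\Big)^{1/2}(v\cdot\Gamma v)^{1/2}.
\]
Together with (b), this shows that $\Gamma\asymp\diag(\vp)$ as quadratic forms. The Jacobian of $\sqrt\vp\mapsto\sqrt\rho$ is $\diag(\rho)^{-1/2}\Gamma\diag(\vp)^{-1/2}$, which is therefore bounded and has a bounded inverse. Part 1 follows, since both the domain and the range are convex.

The second derivative of $\log\mu_\rho[e^{t\eta^i}]$ is the variance of $\eta^i$ when $\vp_i$ is replaced by $e^t\vp_i$. By (b) it is at most $A'e^t\vp_i$, which gives part 2.

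As functions of $\rho'$, both $I$ and $J$ vanish with their gradients at $\rho$. Their Hessians are $\Gamma(\Phi(\rho'))^{-1}$ and $\diag(\rho')^{-1}$, which gives part 3.

Finally, $\sqrt{\Phi_i(k)}$ is the $L^2(\mu_k)$ norm of $\sqrt{g_i}$. By the triangle inequality and Lemma \ref{l:g},
\[
|\sqrt{g(k)}-\sqrt{\Phi(k)}|^2\lesssim\mu_k\big[|\sqrt\eta-\sqrt k|^2\big]
\le\sum_{j:k_j>0}\frac{\mu_k[\eta^j,\eta^j]}{k_j}\lesssim1 .\qedhere
\]
\end{proof}

Suppose that $Y\ge0$ has mean $y$ and $\log E\,e^{t(Y-y)}\lesssim yt^2$ for $|t|\le1$. If $|\sqrt Y-\sqrt y|>s$, then $|Y-y|\ge\max(s\sqrt y,s^2)$. By Chernoff's bound this has probability at most $2e^{-cs^2}$. Parts 2 of the two lemmas thus give, for every finite $B$,
\begin{equation}\label{gau}
\mu_\rho\Big[e^{c|\sqrt{X_B}-\sqrt{|B|\Phi(\rho)}|^2}\Big]\le C,\qquad
\mu_\rho\Big[e^{c|\sqrt{S_B}-\sqrt{|B|\rho}|^2}\Big]\le C .
\end{equation}
The first bound does not use (b).

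\subsection{The law of the total number of particles}

Let $p_n^\rho(k):=\mu_\rho[S_\La=k]$, where $|\La|=n$. For $m=1$ and rates that are increasing in the sense of \cite{LSV}, two-sided bounds on $p_n^{N/n}(N)$ were proved in \cite{DP1}.

\begin{proposition}\label{p:llt}
For all $n\ge1$, $\rho$, $k$ and $N$,
\[
p_n^\rho(k)\lesssim\prod_j(1+n\rho_j)^{-1/2},\qquad
p_n^{N/n}(N)\gtrsim\prod_j(1+N_j)^{-1/2}.
\]
\end{proposition}

\begin{proof}
We may assume that all $\rho_j$ are positive. Write $\vp=\Phi(\rho)$ and $p_n=p_n^\rho$. By \eqref{gc},
\begin{equation}\label{ratio}
\frac{p_n(k-e_j)}{p_n(k)}=\frac{G_n^j(k)}{n\vp_j},\qquad k\in\N^m .
\end{equation}

\emph{Upper bound for $n=1$.} Let $k$ maximize $p_1$. Then $g_j(k)\le\vp_j\le g_j(k+e_j)$, and so $1+k_j\gtrsim\rho_j$. Every lattice point $k'$ of $\prod_j[k_j,k_j+\sqrt{\rho_j}]$ therefore satisfies $|\sqrt{k'}-\sqrt k|\lesssim1$. By Lemma \ref{l:g}, $g_j(k')/\vp_j\le(1+C/\sqrt{\rho_j})^2$ for such points. Multiplying \eqref{ratio} along an increasing path from $k$ to $k'$ gives $p_1(k')\gtrsim p_1(k)$. There are at least $c\prod_j(1+\rho_j)^{1/2}$ such points, and the bound follows.

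\emph{Upper bound for general $n$.} Convolution does not increase the maximum, so we may assume $n\ge m$. Let $\nabla_jp(k):=p(k)-p(k-e_j)$. By \eqref{ratio} and \eqref{mom}, for $|B|=\ell$,
\[
\|\nabla_jp_\ell\|_1\le\mu_\rho\Big[\Big|\frac{X_B^j}{\ell\vp_j}-1\Big|\Big]\lesssim(1+\ell\rho_j)^{-1/2}.
\]
Write $n=\ell_1+\dots+\ell_m$ with all $\ell_j\ge\lfloor n/m\rfloor$. Since $p_n=p_{\ell_1}*\dots*p_{\ell_m}$,
\[
\|p_n\|_\infty\le\|\nabla_1\cdots\nabla_mp_n\|_1\le\prod_j\|\nabla_jp_{\ell_j}\|_1\lesssim\prod_j(1+n\rho_j)^{-1/2}.
\]

\emph{Lower bound.} Let $\rho=N/n$, with all $N_j\ge1$. By the upper bound, we can fix $C_0$ such that
\[
b(k):=\log\frac{C_0}{p_n(k)\prod_j\sqrt{N_j}}\ge1\qquad\text{for all }k\in\N^m .
\]
We must show that $b(N)\lesssim1$. By Chebyshev's inequality there is a constant $R$ such that the box $Q:=\{k\in\N^m:|k_j-N_j|\le R\sqrt{N_j}\text{ for all }j\}$ has mass at least $1/2$. Hence $b(k^*)\lesssim1$ for some $k^*\in Q$. We claim that
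\begin{equation}\label{gron}
|G_n^j(k)-n\vp_j|\lesssim\sqrt{N_j}\,b(k),\qquad k\in Q .
\end{equation}
For $n=1$, Lemmas \ref{l:g} and \ref{l:phi} give $|\sqrt{g_j(k)}-\sqrt{\vp_j}|\lesssim1$ on $Q$, which suffices. For $n\ge2$ take $|B|=\lfloor n/2\rfloor$. Under $\nu_\La^k$, the law of $\eta_B$ has density
\begin{equation}\label{dens}
\frac{p_{n-|B|}(k-S_B)}{p_n(k)}\lesssim e^{b(k)}
\end{equation}
with respect to $\mu_\rho$. Let $Y:=\big|X_B^j-|B|\vp_j\big|/\sqrt{N_j}$. Lemma \ref{l:g} gives $\mu_\rho[e^Y]\lesssim1$, so $\nu_\La^k[Y]\le\log\nu_\La^k[e^Y]\lesssim b(k)$. Since $G_n^j(k)=(n/|B|)\,\nu_\La^k[X_B^j]$, this proves \eqref{gron}.

If $k$ and $k-e_j$ belong to $Q$, then $k_j\ge1$ and $G_n^j(k)\asymp k_j\asymp N_j\asymp n\vp_j$. So \eqref{ratio} and \eqref{gron} give
\[
|b(k)-b(k-e_j)|\lesssim\min\big\{1,\ b(k)/\sqrt{N_j}\big\}.
\]
As $b\ge1$, it follows that $|\log b(k)-\log b(k-e_j)|\lesssim N_j^{-1/2}$. The point $k^*$ is joined to $N$ inside $Q$ by a path with at most $R\sqrt{N_j}$ steps in direction $j$. Hence $b(N)\lesssim b(k^*)\lesssim1$.
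\end{proof}

\subsection{Gaussian estimates for the canonical measure}

\begin{corollary}\label{c:can}
Let $\nu=\nu_\La^N$, $|\La|=n\ge1$ and $\rho=N/n$.
\begin{enumerate}
\item If $|B|\le n/2$ and $h\ge0$, then $\nu[h(\eta_B)]\lesssim\mu_\rho[h(\eta_B)]$.
\item $\nu\big[e^{c|\sqrt{X_\La}-\sqrt{n\Phi(\rho)}|^2}\big]\le C$.
\item $|\sqrt{G_n(N)}-\sqrt{n\Phi(\rho)}|\lesssim1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 is \eqref{dens} with $k=N$. The function $(\sqrt s-\sqrt t)^2$ is convex and homogeneous of degree one, so for $1\le\ell\le n$
\begin{equation}\label{conv}
|\sqrt{X_\La}-\sqrt{n\Phi(\rho)}|^2\le\frac n\ell\,\Av_{|B|=\ell}|\sqrt{X_B}-\sqrt{\ell\Phi(\rho)}|^2 .
\end{equation}
For $n\ge2$ take $\ell=\lfloor n/2\rfloor$. Then Jensen's inequality, part 1 and \eqref{gau} give part 2. For $n=1$, part 2 is contained in Lemma \ref{l:phi}. Part 3 follows from part 2 by Jensen's inequality.
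\end{proof}

\section{Covariance estimates: proofs of Propositions \ref{p3} and \ref{p4}}

By homogeneity we assume $\nu[f]=1$. We also assume that all $N_j\ge1$, and we write $\rho=N/n$ and $\vp=\Phi(\rho)$.

\subsection{The rough estimate}

\begin{lemma}\label{l:ent}
Let $v>0$ and $t_0\in(0,\infty]$ satisfy $vt_0^2\ge1$. Suppose that $\nu[e^{tW}]\lesssim e^{vt^2}$ for all real $t$ with $|t|\le t_0$. If $\ent_\nu(f)\le vt_0^2$, then $\nu[f,W]^2\lesssim v\ent_\nu(f)$.
\end{lemma}

\begin{proof}
Taking $t=\pm v^{-1/2}$ gives $\nu[e^{|W|/\sqrt v}]\lesssim1$ and $|\nu[W]|\lesssim\sqrt v$. It follows that $\log\nu[e^{t(W-\nu[W])}]\lesssim vt^2$ for $|t|\le t_0$. Indeed, for $|t|\le1/(2\sqrt v)$ this is Taylor's formula, and for larger $|t|$ it is the hypothesis. The entropy inequality now gives
\[
|\nu[f,W]|\le Cvt+t^{-1}\ent_\nu(f),\qquad0<t\le t_0 .
\]
Choose $t^2=\ent_\nu(f)/v$.
\end{proof}

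\begin{proof}[Proof of Proposition \ref{p3}]
By \eqref{lin} and \eqref{mom},
\begin{equation}\label{XN}
|X_\La^i-n\vp_i|\lesssim\sqrt{N_i}\,|\sqrt{X_\La}-\sqrt{n\vp}| .
\end{equation}
By Corollary \ref{c:can}, Lemma \ref{l:ent} applies to $W=X_\La^i-n\vp_i$ with $v=CN_i$ and $t_0=\infty$.
\end{proof}

The proof of Proposition \ref{p1} in Section \ref{s:one} does not use the present section. We may therefore use \eqref{rough} from now on.

\subsection{An estimate for large entropy}

\begin{lemma}\label{l:big}
If $1\le\ell\le n/2$, then $\nu[f,X_\La^i]^2\lesssim N_i\big(n/\ell+\kappa_{2\ell}\TT(f)\big)$.
\end{lemma}

\begin{proof}
For disjoint sets $B,B'$ of size $\ell$ put
\[
U_{B,B'}:=|\sqrt{X_B}-\sqrt{\ell\Phi(S_B/\ell)}|^2+|\sqrt{S_B}-\sqrt{S_{B'}}|^2 .
\]
By Corollary \ref{c:can} and \eqref{gau}, $e^{cU_{B,B'}}$ has bounded mean under every canonical measure on $B\cup B'$. For the first summand one conditions on $S_B$ and uses part 2, and for the second one uses part 1. The entropy inequality, applied conditionally on the configuration outside $B\cup B'$, gives $\nu[fU_{B,B'}]\lesssim1+H_{B\cup B'}$.

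Fix $B$. Each component of $\ell\rho$ lies between the corresponding components of $S_B$ and $\Av_{B'}S_{B'}$. By convexity,
\[
|\sqrt{S_B}-\sqrt{\ell\rho}|^2\le\Av_{B'}|\sqrt{S_B}-\sqrt{S_{B'}}|^2 .
\]
With Lemma \ref{l:phi} this gives $|\sqrt{X_B}-\sqrt{\ell\vp}|^2\lesssim\Av_{B'}U_{B,B'}$. By \eqref{conv} and \eqref{avH},
\[
\nu\big[f\,|\sqrt{X_\La}-\sqrt{n\vp}|^2\big]\lesssim\frac n\ell\big(1+\Av_{B,B'}H_{B\cup B'}\big)\le\frac n\ell+2\kappa_{2\ell}\TT(f).
\]
Apply this to $f$ and to the constant function $1$, and use \eqref{XN}.
\end{proof}

\subsection{Linearization of the rate in a block}

Fix $i$, a density $\rho\in(0,\infty)^m$ and a block $B=\{1,\dots,\ell\}$ with $\ell\ge2$. Write $\mu=\mu_\rho$, $S=S_B$ and $G=G_\ell^i$, so that $G(S)=\mu[X_B^i|S]$. Let $D_ju(k):=u(k+e_j)-u(k)$, and define
\[
c_j:=\mu[D_jG(S)],\qquad \psi(S):=G(S)-\ell\vp_i-\sum_jc_j(S^j-\ell\rho_j).
\]
Then $\mu[\psi]=\mu[D_j\psi]=0$. By \eqref{gc} we have $\ell\vp_jc_j=\mu[G(S),X_B^j]$, so \eqref{mom} gives
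\begin{equation}\label{cj}
|c_j|\le a\sqrt{\vp_i/\vp_j}.
\end{equation}
The obvious bound on $\mu[\psi^2]$ is of order $\ell\rho_i$. We gain a factor $\ell$ by adapting the projection argument of Johnson and Barron \cite{JB} for the Fisher information of a sum.

\begin{lemma}\label{l:JB}
$\mu[\psi^2]\le C_1\rho_i$, where $C_1$ does not depend on $\ell$ or $\rho$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(\mu)$. Apply the variance form of \eqref{fact} on two sites to $u(\eta_1)-u(\eta_2)$, which has mean zero under every canonical measure. Averaging over the total number of particles and using \eqref{gc}, we get
\begin{equation}\label{poi1}
\mu[u,u]\le\kappa_2\sum_j\vp_j\|D_ju\|^2
\end{equation}
for functions $u$ of one site with at most linear growth.

Define $\psi_1$ and $\psi_2$ by
\[
\mu[\psi|\eta_1]=\psi_1(\eta_1),\qquad
\mu[\psi|\eta_1,\eta_2]=\psi_1(\eta_1)+\psi_1(\eta_2)+\psi_2(\eta_1,\eta_2).
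\]
The functions $\psi_2(\eta_x,\eta_y)$, $x<y$, are orthogonal terms of the Hoeffding decomposition of $\psi$. Hence $\binom\ell2\|\psi_2\|^2\le\|\psi\|^2$. Since $\psi$ depends only on $S$, adding a particle at site $1$ has the same effect as adding it at site $2$. So \eqref{gc} at site $2$ gives
\[
D_j\psi_1(\eta_1)=\mu\Big[\psi\Big(\frac{g_j(\eta_2)}{\vp_j}-1\Big)\Big|\eta_1\Big]
=\mu[D_j\psi_1]+\mu\Big[\psi_2(\eta_1,\eta_2)\Big(\frac{g_j(\eta_2)}{\vp_j}-1\Big)\Big|\eta_1\Big].
\]
Here $\mu[D_j\psi_1]=\mu[D_j\psi]=0$. By \eqref{mom} we obtain $\vp_j\|D_j\psi_1\|^2\le a\|\psi_2\|^2$, and then \eqref{poi1} gives $\|\psi_1\|\lesssim\|\psi\|/\ell$.

Finally, $\psi=\sum_{x\in B}\mu[Y(\eta_x)|S]$ with $Y(k):=g_i(k)-\vp_i-\sum_jc_j(k_j-\rho_j)$. By \eqref{cj}, \eqref{mom} and (b), $\|Y\|^2\lesssim\rho_i$. Therefore $\|\psi\|^2=\ell\,\mu[\psi_1Y]\lesssim\|\psi\|\sqrt{\rho_i}$.
\end{proof}

\begin{lemma}\label{l:exp}
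For every $\eps\in(0,1)$ there are $\ell\ge2$ and $\delta>0$, independent of $\rho$, such that
\[
\mu[e^{s\psi}]\le e^{\eps\ell\rho_is^2}\qquad\text{whenever }|s|\le1/\eps\text{ and }s^2\rho_i\le\delta .
\]
\end{lemma}

\begin{proof}
Fix $\ell\ge2$ with $C_1e^{5a/\eps}+1\le\eps\ell$. Since $\mu[\psi]=0$, it suffices by Taylor's formula to show that
\begin{equation}\label{goal}
\mu[\psi^2e^{|s\psi|}]\le(C_1e^{5a/\eps}+1)\rho_i .
\end{equation}
In this proof $K$ denotes constants that may also depend on $\ell$ and $\eps$. Write $\psi=\psi'+\psi''$, where
\[
\psi':=G(S)-\ell\vp_i-c_i(S^i-\ell\rho_i),\qquad\psi'':=-\sum_{j\ne i}c_j(S^j-\ell\rho_j).
\]
By \eqref{lin} and \eqref{cj}, $|\psi'|\le2a(S^i+\ell\rho_i)$. By Corollary \ref{c:can} and Lemma \ref{l:phi}, $|D_j\sqrt G|\lesssim1$. For $j\ne i$ this gives $|D_jG(k)|\lesssim\sqrt{k_i}$, and hence $|c_j|\lesssim\sqrt{\ell\rho_i}$. Combining this with \eqref{cj}, we get $|c_j|\le K\sqrt{\rho_i/(1+\rho_j)}$ for $j\ne i$. The exponential bounds of Lemmas \ref{l:g} and \ref{l:phi}, with Jensen's inequality for $G(S)$, now yield
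\begin{equation}\label{tails}
\mu\Big[\exp\frac{|\psi'|}{K\sqrt{1+\rho_i}}\Big]\le K,\qquad
\mu\Big[\exp\frac{|\psi''|}{K\sqrt{\rho_i}}\Big]\le K .
\end{equation}

\emph{Small density.} Let $\ell\rho_i\le1$. The event $E:=\{|\psi|>5a\}$ is contained in $\{S^i\ge2\}\cup\{|\psi''|>1\}$. By \eqref{gc},
\[
\mu[S^i\ge2]\le a\,\mu[X_B^i(S^i-1)]=a\ell^2\vp_i\rho_i ,
\]
and with \eqref{tails} we get $\mu[E]\le K\rho_i^2$. By \eqref{mom}, the derivative of $\log\mu[e^{tS^i}]$ is at most $a\ell\vp_ie^t$, so $\mu[e^{tS^i}]\le\exp(a^2e^t)$ for $t\ge0$. Together with the second bound in \eqref{tails}, this shows that $\psi^2e^{|\psi|/\eps}$ has fourth moment at most $K$ when $\rho_i$ is small enough. By Lemma \ref{l:JB} and H\"older's inequality,
\[
\mu[\psi^2e^{|\psi|/\eps}]\le C_1e^{5a/\eps}\rho_i+K\rho_i^{3/2}.
\]
Hence \eqref{goal} holds for $\rho_i\le\rho_*$, where $\rho_*>0$ does not depend on the other densities.

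\emph{Remaining densities.} Let $\rho_i>\rho_*$. By \eqref{tails}, $\mu[\exp(|\psi|/(K\sqrt{\rho_i}))]\le K$. If $s^2\rho_i\le\delta$ and $\delta$ is small enough, then
\[
\mu\big[\psi^2(e^{|s\psi|}-1)\big]\le|s|\,\mu\big[|\psi|^3e^{|s\psi|}\big]\le K\sqrt\delta\,\rho_i\le\rho_i .
\]
With Lemma \ref{l:JB}, this gives \eqref{goal}.
\end{proof}

\subsection{Proof of Proposition \ref{p4}}

It is enough to prove the bound with $C\eps$ in place of $\eps$, for $\eps\le1/4$. Take $\ell$ and $\delta$ from Lemma \ref{l:exp}, put $\ell':=\lceil1/(\eps^2\delta)\rceil$, and assume $n\ge\max\{2\ell,2\ell',4/(\eps\delta)\}$. Write $H:=\ent_\nu(f)$.

If $H\ge N_i/(4\eps)$, then $0\le X_\La^i\le aN_i$ gives $\nu[f,X_\La^i]^2\le a^2N_i^2\lesssim\eps N_iH$. If $H\ge\eps\delta n/4$, then $n/\ell'\le4\eps H$, and Lemma \ref{l:big} with $\ell'$ gives the result. We may thus assume that
\begin{equation}\label{small}
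H\le\tfrac14\min\{N_i/\eps,\ \eps\delta n\}.
\end{equation}

Since $\Av_{|B|=\ell}S_B=\ell\rho$, we have
\[
X_\La^i-n\vp_i=\frac n\ell\Av_{|B|=\ell}\big(X_B^i-G(S_B)\big)+W,\qquad
W:=\frac n\ell\Av_{|B|=\ell}\psi(S_B).
\]
The variable $X_B^i-G(S_B)$ has mean zero given $\eta_{\La\setminus B}$. Proposition \ref{p3} in the volume $B$ and the Cauchy--Schwarz inequality give
\[
\big|\nu[f,X_B^i-G(S_B)]\big|\lesssim\big(\nu[fS_B^i]\,H_B\big)^{1/2}.
\]
By \eqref{avH}, the covariance of $f$ with the first term of the decomposition is at most
\[
C\,\frac n\ell\Big(\ell\rho_i\cdot\kappa_\ell\frac\ell n\TT(f)\Big)^{1/2}=C\big(N_i\kappa_\ell\TT(f)\big)^{1/2}
\]
in absolute value.

To treat $W$ we use Hoeffding's averaging over disjoint blocks \cite{H}. Let $M:=\lfloor n/(2\ell)\rfloor$ and $\theta:=n/(\ell M)\le4$. Then $W$ is the average of $\theta\sum_{b=1}^M\psi(S_{B_b})$ over all families of $M$ disjoint sets $B_b$ of size $\ell$. Each family covers at most $n/2$ sites. Jensen's inequality, Corollary \ref{c:can} and Lemma \ref{l:exp} give
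\[
\nu[e^{tW}]\lesssim\mu_\rho[e^{t\theta\psi}]^M\le e^{4\eps N_it^2}
\qquad\text{for }|t|\le t_0:=\tfrac14\min\big\{1/\eps,\sqrt{\delta/\rho_i}\big\}.
\]
With $v=4\eps N_i$, the number $vt_0^2$ is the right side of \eqref{small}, and it is at least $1$. Lemma \ref{l:ent} gives $\nu[f,W]^2\lesssim\eps N_iH$, which completes the proof. \qed

\section{The one-site inequality: proof of Proposition \ref{p1}}\label{s:one}

We combine a drift estimate with local inequalities, as in the Lyapunov function method \cite{BBCG,CGWW}. Assume that all $N_j\ge1$. For $k\in\Omega$ put
\[
\rho:=\frac Nn,\qquad\rho'=\rho'(k):=\frac{N-k}{n-1},\qquad\sigma_j:=\sqrt{1+\rho_j},\qquad
z(k):=|\sqrt k-\sqrt\rho|,
\]
and let $V:=1+z^2$. The values of $V$ at neighbouring points are comparable. We also set
\[
\DD(u):=\sum_{j,k}\omega_j(k)\big(u(k+e_j)-u(k)\big)^2 .
\]

Since $\rho=k/n+(1-1/n)\rho'$, the number $\rho_j$ lies between $k_j$ and $\rho_j'$. Moreover
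\[
\beta_j(k)\asymp\rho'_j\le2\rho_j,\qquad k_j+\rho_j'\asymp k_j+\rho_j .
\]
Using \eqref{psi} and $k_j+\rho_j\le3(n-1)\rho_j$, we get
\begin{equation}\label{res}
(n-1)J(\rho'|\rho)\le\sum_j\frac{(k_j-\rho_j)^2}{(n-1)\rho_j}\le6z(k)^2 .
\end{equation}
In particular $|\sqrt k-\sqrt{\rho'}|\asymp z(k)$. Let $\Delta(k):=\sqrt{\Phi(k)}-\sqrt{\Phi(\rho'(k))}$. By Lemma \ref{l:phi} and Corollary \ref{c:can},
\begin{equation}\label{drift}
|\Delta(k)|\asymp z(k),\qquad\sqrt{g(k)}-\sqrt{\beta(k)}=\Delta(k)+O(1).
\end{equation}
With Lemma \ref{l:g}, it follows that
\begin{equation}\label{edge}
\big(\sqrt{g_j(k+e_j)}-\sqrt{\beta_j(k)}\big)^2\lesssim V(k).
\end{equation}

\subsection{A weighted Poincar\'e inequality}

\begin{lemma}\label{l:lyap}
For every $u:\Omega\to\R$ we have $\gamma[u^2V]\lesssim\DD(u)+\gamma[u^2]$.
\end{lemma}

\begin{proof}
Let $s_j:=(1+k_j+\rho_j)^{1/2}$ and $\xi_j:=\Delta_j/s_j$. Note that $|\Delta_j|\lesssim\sqrt{k_j+\rho_j}$. The ratio $(\sqrt{g_j}+\sqrt{\beta_j})/s_j$ is bounded above. It is also bounded below unless $k_j+\rho_j<1$, and in that case $\Delta_j=O(1)$. So \eqref{drift} gives
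\[
(g_j-\beta_j)\xi_j\ge c\Delta_j^2-C .
\]
For $k_j\ge1$, Lemma \ref{l:phi} gives $|\Delta(k)-\Delta(k-e_j)|\lesssim k_j^{-1/2}+(N_j-k_j+1)^{-1/2}$. Therefore
\[
g_j(k)\,|\xi_j(k)-\xi_j(k-e_j)|\lesssim1+\Big(\frac{k_j}{N_j-k_j+1}\Big)^{1/2}\lesssim1+z(k).
\]
The last step is clear if $k_j\le3N_j/4$. Otherwise $k_j\ge3\rho_j/2$, and so $\sqrt{k_j}\lesssim z(k)$. By \eqref{om},
\begin{multline*}
\sum_j\sum_{k\in\Omega}\gamma(k)u(k)^2\big[g_j(k)\xi_j(k-e_j)-\beta_j(k)\xi_j(k)\big]\\
=\sum_{j,k}\omega_j(k)\xi_j(k)\big[u(k+e_j)^2-u(k)^2\big].
\end{multline*}
By the preceding bounds, the left side is at least $c\gamma[u^2V]-C\gamma[u^2]$. Both $\beta_j(k)$ and $g_j(k+e_j)$ are $O(s_j^2)$, so $\omega_j(k)\xi_j(k)^2\lesssim V(k)\min\{\gamma(k),\gamma(k+e_j)\}$. By the Cauchy--Schwarz inequality the right side is at most $C(\DD(u)\gamma[u^2V])^{1/2}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:poi}
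For every $u:\Omega\to\R$ we have $\gamma[u,u]\lesssim\DD(u)$.
\end{lemma}

\begin{proof}
Let $Q:=\{k\in\Omega:|\sqrt{k_j}-\sqrt{\rho_j}|\le R\text{ for all }j\}$. Outside $Q$ we have $V\ge R^2$. By Lemma \ref{l:lyap}, we can fix a constant $R\ge1$ such that, for all $u$,
\begin{equation}\label{toQ}
\gamma[u^2]\le\DD(u)+2\gamma[u^2\ind_Q].
\end{equation}
The set $Q$ is a product of nonempty intervals of lengths $O(\sigma_j)$. Let $k,k+e_j\in Q$. Then $k_j<N_j$ and $k_j\le3N_j/4+C$, so $\beta_j(k)\asymp\rho_j$. Also $g_j(k+e_j)\asymp\sigma_j^2$. The ratio
\[
\frac{\gamma(k+e_j)}{\gamma(k)}=\frac{\beta_j(k)}{g_j(k+e_j)}
\]
is thus of order $\rho_j$ if $\rho_j<1$. If $\rho_j\ge1$, it is $\exp(O(1/\sigma_j))$ by \eqref{edge}. Consequently, on $Q$ the measure $\gamma$ is within constant factors of a multiple of the product weight $\prod_j\min(1,\rho_j)^{k_j}$.

A nonincreasing probability $\alpha$ on an interval of $\ell$ integers satisfies
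\[
\alpha[u,u]\le\ell^2\sum_l\alpha(l+1)\big(u(l+1)-u(l)\big)^2,
\]
as one sees by telescoping to the left endpoint. We tensorize this inequality and use that $\omega_j(k)\asymp\sigma_j^2\gamma(k+e_j)$ on $Q$. This gives a number $u_Q$ with $\gamma[(u-u_Q)^2\ind_Q]\lesssim\DD(u)$. Apply \eqref{toQ} to $u-u_Q$.
\end{proof}

\subsection{Entropy at the scale of the fluctuations}

Put $\hat\gamma(k):=\gamma(k)\prod_j\sigma_j$.

\begin{lemma}\label{l:low}
For all $k\in\Omega$ we have $-\log\hat\gamma(k)\lesssim1+J(k|\rho)$.
\end{lemma}

\begin{proof}
We have $\gamma(k)=p_1^\rho(k)\,p_{n-1}^\rho(N-k)/p_n^\rho(N)$. Exponential tilting gives
\[
p_\ell^\rho(k)=e^{-\ell I(k/\ell|\rho)}p_\ell^{k/\ell}(k).
\]
By Proposition \ref{p:llt} and Lemma \ref{l:phi},
\[
\gamma(k)\gtrsim e^{-CJ(k|\rho)-C(n-1)J(\rho'|\rho)}\prod_j(1+k_j)^{-1/2}.
\]
Now use \eqref{res}, $z(k)^2\le J(k|\rho)$ and $1+k_j\lesssim\sigma_j^2V(k)$.
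\end{proof}

\begin{lemma}\label{l:flat}
If $\gamma[u^2]\le1$, then $\gamma[u^2\log_+(u^2\hat\gamma)]\lesssim\DD(u)+\gamma[u^2V]$.
\end{lemma}

\begin{proof}
Let $h:=u\sqrt\gamma$, and consider an edge $\{k,k+e_j\}$ of $\Omega$. Label its endpoints $k^-,k^+$ so that $\gamma(k^-)\le\gamma(k^+)$. Let $M:=\max\{\beta_j(k),g_j(k+e_j)\}\gtrsim\sigma_j^2$. By \eqref{om} and \eqref{edge},
\[
M\gamma(k^-)=\omega_j(k),\qquad M\big(\sqrt{\gamma(k^+)}-\sqrt{\gamma(k^-)}\big)^2\lesssim\gamma(k^+)V(k^+).
\]
Moreover,
\[
h(k^+)-h(k^-)=\sqrt{\gamma(k^-)}\,\big(u(k^+)-u(k^-)\big)+u(k^+)\big(\sqrt{\gamma(k^+)}-\sqrt{\gamma(k^-)}\big).
\]
Summing over the edges, we get
\begin{equation}\label{hgrad}
\sum_{j,k}\sigma_j^2\big(h(k+e_j)-h(k)\big)^2\lesssim\DD(u)+\gamma[u^2V].
\end{equation}
Since $N_j+1\ge\sigma_j$, we can partition $\Omega$ into boxes $P$ whose $j$-th side has $\asymp\sigma_j$ points. The walk on an interval of $\ell$ points has logarithmic Sobolev constant $O(\ell^2)$, and the inequality tensorizes \cite{DS}. With $m_P:=\sum_Ph^2\le1$, this gives
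\[
\sum_{P}h^2\log\frac{h^2|P|}{m_P}\lesssim\sum_j\sigma_j^2\sum_{k,k+e_j\in P}\big(h(k+e_j)-h(k)\big)^2 .
\]
As $-y\log y\le1$, replacing $\log$ by $\log_+$ adds at most $m_P$ to the left side. Also $u^2\hat\gamma\lesssim h^2|P|/m_P$ on $P$. Sum over $P$ and use \eqref{hgrad}.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}

Assume $\gamma[F]=1$, and write $u:=\sqrt F-1$ and $\RR=\RR(F)$. Then $\gamma[u^2]\le2\gamma[u,u]\le2$. For $n\ge2$, \eqref{psi} gives $\Psi_n(s,t)\gtrsim(\sqrt s-\sqrt t)^2$. By Lemmas \ref{l:lyap} and \ref{l:poi},
\begin{equation}\label{uV}
\gamma[u^2V]\lesssim\DD(u)\lesssim\RR .
\end{equation}
Furthermore,
\[
\ent_\gamma(F)=\gamma[\Psi(F,1)]\lesssim\gamma[u^2]+\gamma[\ind(F>4)F\log F].
\]
It remains to bound the last term by $C\RR$.

Let $F(k)>4$. We call the species $j$ \emph{crowded} at $k$ if $k_j\ge16\rho_j$. For such $j$ we have $k_j\ge1$, and we write
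\[
\theta:=\frac{\rho_j}{k_j}\in\Big[\frac1n,\frac1{16}\Big],\qquad s:=F(k),\qquad t:=F(k-e_j),\qquad\omega:=\omega_j(k-e_j).
\]
By \eqref{om}, $\gamma(k)k_j\asymp\omega\lesssim\gamma(k-e_j)\,\theta k_j$. There are three cases.

\emph{Case 1: $t\le\sqrt\theta\,s$.} Then $s/n+t\le\frac54\sqrt\theta\,s$, so $\Psi_n(s,t)\gtrsim s\log(1/\theta)$. Hence
\[
\gamma(k)F(k)\,k_j\log(k_j/\rho_j)\lesssim\omega\,\Psi_n(s,t).
\]

\emph{Case 2: $t>\sqrt\theta\,s$ and $t>2$.} Then $t\lesssim u(k-e_j)^2$. Since $j$ is crowded, $k_j\lesssim V(k-e_j)$. Hence
\[
\gamma(k)F(k)\,k_j\log(k_j/\rho_j)\lesssim\gamma(k-e_j)\,k_j\,t\sqrt\theta\log(1/\theta)\lesssim(\gamma u^2V)(k-e_j).
\]

\emph{Case 3: $\sqrt\theta\,s<t\le2$.} Then $s/n\le\theta s\le1/2$, so $\Psi_n(s,t)\ge\Psi(s,5/2)\gtrsim s\log s$. Hence
\[
\gamma(k)F(k)\log F(k)\lesssim\omega\,\Psi_n(s,t).
\]

The points $k$ at which some crowded species falls under Case 3 thus contribute $O(\RR)$ to $\gamma[\ind(F>4)F\log F]$. Let $E$ be the set of the other points with $F>4$. On $E$ we have $F\le4u^2$. By \eqref{psi},
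\[
J(k|\rho)\lesssim z(k)^2+\sum_{j\text{ crowded}}k_j\log(k_j/\rho_j).
\]
So Lemma \ref{l:low} gives, on $E$,
\[
F\log F\lesssim u^2\log_+\big(\tfrac12u^2\hat\gamma\big)+u^2V+F\sum_{j\text{ crowded}}k_j\log(k_j/\rho_j).
\]
Integrate this over $E$ with respect to $\gamma$. The first term is controlled by Lemma \ref{l:flat} applied to $u/\sqrt2$, and the third by Cases 1 and 2. By \eqref{uV}, all three terms are $O(\RR)$. \qed

\section{The remaining implications and the examples}\label{s:rest}

\subsection{End of the proof of Theorem \ref{main}}

We have proved (b)$\Rightarrow$(d), and (d)$\Rightarrow$(c) is contained in the proof of Corollary \ref{cor}. The implication (b)$\Rightarrow$(a) follows from parts 1 and 4 of Lemma \ref{l:phi}.

\emph{(c)$\Rightarrow$(b).} Take two sites $x\ne y$, a vector $v\in\R^m$, and $f:=v\cdot(\eta_x-\eta_y)$. This function has mean zero under every $\nu_\La^N$, and a jump of type $i$ changes it by at most $2|v_i|$. By (c),
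\[
\nu_\La^N[f^2]\le K\sum_iv_i^2\,\nu_\La^N[X_\La^i],
\]
with $K$ independent of $N$ and $v$. Averaging over $N$ with the law of $S_\La$ under $\bar\mu_\vp$ gives $2\,v\cdot\Gamma(\vp)v\le K|\La|\sum_i\vp_iv_i^2$.

\emph{(a)$\Rightarrow$(b).} Here the constants depend only on $m,a,A$. Let $\eta,\zeta$ be independent with law $\mu=\bar\mu_\vp$. Condition (S) and the first bound in \eqref{gau} give $E|\sqrt\eta-\sqrt\zeta|^4\lesssim1$. Hence
\[
2\mu[\eta^i,\eta^i]=E\Big[\big(\sqrt{\eta^i}-\sqrt{\zeta^i}\big)^2\big(\sqrt{\eta^i}+\sqrt{\zeta^i}\big)^2\Big]\lesssim\mu[(\eta^i)^2]^{1/2}.
\]
By \eqref{gc}, $\mu[(\eta^i)^2]\le a\mu[g_i\eta^i]\le a\vp_i(1+a\vp_i)$. For $\vp_i\ge1$ the two bounds together give $\Gamma_{ii}\lesssim\vp_i$, and for $\vp_i<1$ the second one alone does. Since $\Gamma\le m\diag(\Gamma_{11},\dots,\Gamma_{mm})$, statement (b) holds with $A'=A'(m,a,A)$. \qed

\subsection{The examples}

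\emph{Example \ref{ex1}.} Condition (R) holds with $w(k)=l!/\big(c(1)\cdots c(l)\prod_ik_i!\big)$. The assumptions on $c$ give $c(l)\asymp l$, and the increments of $c(l)/l$ are $O(1/l)$. This gives (LG). They also give $|l-l'|\lesssim1+|c(l)-c(l')|$, and hence
\[
|\sqrt l-\sqrt{l'}|\lesssim1+|\sqrt{c(l)}-\sqrt{c(l')}| .
\]
The vectors $\sqrt k$ and $\sqrt{g(k)}$ have the same direction, and their lengths $\sqrt l$ and $\sqrt{c(l)}$ are comparable. Condition (S) now follows from the identity
\[
|u-u'|^2=(|u|-|u'|)^2+|u||u'|\,\Big|\frac u{|u|}-\frac{u'}{|u'|}\Big|^2 .
\]

\emph{Example \ref{ex2}.} By symmetry it is enough to describe $g_1$. For $k_1\ge1$,
\[
g_1(k)=k_1e^{\lambda st},\qquad s:=\frac{k_2}{k_1+k_2},\qquad t:=\frac{1+k_2}{1+k_1+k_2}.
\]
Regarding $k_1>0$ and $k_2\ge0$ as real variables, we have
\[
\partial_1g_1=e^{\lambda st}\big[1-\lambda st(2-s-t)\big],\qquad
\partial_2g_1=\lambda e^{\lambda st}\big[t(1-s)^2+s(1-t)^2\big].
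\]
Both derivatives are bounded, the second is nonnegative, and $st(2-s-t)\le8/27$. This proves (LG) and the monotonicity claims.

Next, $g=g^0+O(1)$, where $g^0(k):=(k_1e^{\lambda s^2},k_2e^{\lambda(1-s)^2})$. The map $\sqrt k\mapsto\sqrt{g^0(k)}$ on the real quadrant is continuous and homogeneous of degree one. By scaling, (S) holds if and only if this map has a Lipschitz inverse. We have $\log g^0=\nabla\Theta$ for
\[
\Theta(k):=\sum_{i=1}^2(k_i\log k_i-k_i)+\frac{\lambda k_1k_2}{k_1+k_2}.
\]
The Jacobian of the map is $\diag(g_i^0/k_i)^{1/2}M$, where the symmetric matrix
\[
M:=\diag(\sqrt k)\,\nabla^2\Theta\,\diag(\sqrt k)
\]
has eigenvalues $1$ and $1-2\lambda s(1-s)$. If $\lambda\ge2$, the Jacobian is singular for some $s\in(0,1)$, so (S) fails. If $\lambda<2$, the Jacobian has a bounded inverse, $\Theta$ is strictly convex and $g_i^0\asymp k_i$. The map is then a proper injective local diffeomorphism of the open quadrant, hence onto, and its inverse is Lipschitz. So (S) holds.

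\end{document}
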